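\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Cyc}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ov}{\mathcal{O}v}
\DeclareMathOperator{\be}{beg}
\DeclareMathOperator{\en}{end}

\title[Consecutive patterns by gluing]{The feasible region for consecutive patterns is a cycle polytope: a short proof by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borga and Penaguiao proved that the limiting proportions of consecutive patterns of size $k$ in large permutations form the cycle polytope of the overlap graph, and they found its vertices, its dimension and its equations. We give a short proof of all these statements. To realize a solution of the equations, we take copies of the patterns in the required proportions and glue them together for as long as possible. A telescoping identity shows that at most $k!$ pieces remain. The same identity proves that the equations are necessary, and it yields the dimension.
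\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations}

Fix $k\geq 2$, and let $\Sym_n$ be the set of permutations of size $n$. A \emph{window} of a permutation $\sigma$ is a block of $k$ adjacent entries. Let $c(\sigma)\in\R^{\Sym_k}$ be the vector whose coordinate at $\pi$ counts the windows of $\sigma$ with pattern $\pi$. The \emph{feasible region} for consecutive patterns is
\[
P_k:=\left\{x\in\R^{\Sym_k}\;\middle|\;\frac{c(\sigma^m)}{|\sigma^m|}\to x\text{ for some permutations $\sigma^m$ with }|\sigma^m|\to\infty\right\}.
\]
Convergence of these proportions for every $k$ characterizes local convergence of permutations \cite{Borga}. Thus $P_k$ records which local limits are possible, as seen through $k$ adjacent entries.

\subsection{Main result}

For a permutation $\sigma$ of size at least $k$, let $\be(\sigma)$ and $\en(\sigma)$ be the patterns of its first and of its last $k-1$ entries.

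\begin{definition}
The \emph{overlap graph} $\Ov(k)$ has vertex set $\Sym_{k-1}$ and edge set $\Sym_k$, the edge $\pi$ going from $\be(\pi)$ to $\en(\pi)$. For a simple directed cycle $\Cyc$, let $e_\Cyc\in\R^{\Sym_k}$ equal $1/|\Cyc|$ on the edges of $\Cyc$ and $0$ elsewhere. The convex hull of these vectors is the \emph{cycle polytope} $P(\Ov(k))$.
\end{definition}

\begin{definition}
Let $Q_k$ be the set of vectors $x\in\R^{\Sym_k}$ whose coordinates are non-negative, add up to $1$, and satisfy the \emph{balance equations}
\[
\sum_{\be(\pi)=\rho}x_\pi=\sum_{\en(\pi)=\rho}x_\pi\qquad\text{for all }\rho\in\Sym_{k-1}.
\]
\end{definition}

We give a new proof of the following theorem.

\begin{theorem}[{Borga and Penaguiao \cite[Theorems 1.6 and 3.12]{BP}}]\label{thm:main}
We have $P_k=P(\Ov(k))=Q_k$. This polytope has dimension $k!-(k-1)!$, and $\Cyc\mapsto e_\Cyc$ is a bijection from the simple cycles of $\Ov(k)$ to its vertices.
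\end{theorem}

The proof in \cite{BP} compares $P_k$ with the cycle polytope. For one inclusion, it shows that $P_k$ is closed, then that it is convex, and then realizes each $e_\Cyc$ by lifting walks to permutations. For the other, it decomposes a long walk into simple cycles and a tail, and estimates the distance to the polytope. The equations and the dimension are derived from results of Gleiss, Leydold and Stadler \cite{GLS} on cycle cones and circuit bases.

Here we compare $P_k$ directly with $Q_k$, and one minimality argument realizes every point of $Q_k$. This removes the closedness and convexity arguments, the decomposition of walks, the distance estimate and the results of \cite{GLS}. Cycles are used only to identify the vertices. The one outside fact we need, beyond linear algebra, is Minkowski's theorem: \emph{a compact convex subset of $\R^d$ is the convex hull of its extreme points} \cite[Corollary 18.5.1]{Rock}.

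\subsection{The overlap graph and Eulerian arguments}

Our minimality argument adapts the classical splicing of trails in the proof of Euler's theorem \cite{Hier}. Eulerian circuits were applied to overlapping permutations by Chung, Diaconis and Graham \cite{CDG}. For words, they are a standard way of realizing balanced integer counts with connected support, see for instance \cite{KPM}. Counting trails through degree imbalances is also classical; a recent use, for greedy merging of strings, is in \cite{CKMS}. We allow a bounded number of pieces, so we need neither exact balance nor connectivity, and coordinatewise rounding is enough.

Three ingredients have counterparts in \cite{BP}. Our gluing lemma has the same content as the lifting of walks in \cite[Lemma 3.8]{BP}; we prove it in one step, without induction. Joining permutations by a direct sum comes from \cite[Proposition 3.2]{BP}, and the use of $\rho\oplus\rho'$ to connect two patterns comes from \cite[Observation 3.11]{BP}.

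\subsection{Circulation polytopes}

For words over a finite alphabet, the analogous polytopes are well known in symbolic dynamics \cite{Ziem,CGHU,BZ}. We find the vertices by the usual argument on supports (compare \cite{CGHU} and \cite[Proposition 3.2]{BZ}), and the dimension by the usual computation of the rank of an incidence matrix.

A different way to realize a balanced vector is to extend it to a stationary process, as is done for words in \cite{CGHU} and for order patterns by Bandt \cite{Bandt}. That produces a random infinite order, from which finite permutations must still be extracted, as in \cite[Proposition 3.4]{BP}.

\subsection{Outline of the paper}

Section~\ref{sec:polytope} shows that $Q_k$ is the cycle polytope and finds its vertices and dimension. Section~\ref{sec:feasible} shows that $P_k=Q_k$.

\subsection{Notation}

\subsubsection*{Permutations and patterns}
The \emph{pattern} of a sequence of distinct real numbers is the permutation with the same relative order. We write $\Sym_{\geq k}$ for the set of permutations of size at least $k$. For $\sigma\in\Sym_{\geq k}$, the coordinates of $c(\sigma)$ add up to $|\sigma|-k+1$. The \emph{direct sum} $\sigma\oplus\tau$ consists of $\sigma$ followed by $\tau$, with the entries of $\tau$ increased by $|\sigma|$.

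\subsubsection*{Vectors and polytopes}
Standard basis vectors are denoted by $\delta_\pi$ and $\delta_\rho$. Inequalities between vectors are coordinatewise. The vertices of a polytope are its extreme points.

\subsubsection*{Directed graphs}
A \emph{simple cycle} is a non-empty closed directed walk whose edges have distinct starting vertices. Loops are included, and we identify a simple cycle with its set of edges. In $\Ov(k)$ exactly $k$ edges leave each vertex, since $\pi$ is specified by choosing $\be(\pi)$ and $\pi(k)\in\{1,\dots,k\}$ freely. In the same way, exactly $k$ edges enter each vertex.

\section{The balance equations define the cycle polytope}\label{sec:polytope}

Define a linear map $\partial:\R^{\Sym_k}\to\R^{\Sym_{k-1}}$ by $\partial\delta_\pi=\delta_{\be(\pi)}-\delta_{\en(\pi)}$. The balance equations say that $\partial x=0$. The last $k-1$ entries of a window are the first $k-1$ entries of the next one, so the sum over all windows telescopes:
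\begin{equation}\label{eq:key}
\partial c(\sigma)=\delta_{\be(\sigma)}-\delta_{\en(\sigma)}\qquad\text{for all }\sigma\in\Sym_{\geq k}.
\end{equation}

\subsection{Vertices of the polytope}

\begin{proposition}\label{prop:vertices}
The extreme points of $Q_k$ are exactly the vectors $e_\Cyc$. Consequently, $Q_k=P(\Ov(k))$.
\end{proposition}

\begin{proof}
A vector vanishing outside a simple cycle $\Cyc$ is balanced if and only if it is constant along $\Cyc$. So $e_\Cyc$ is the unique point of $Q_k$ that vanishes outside $\Cyc$. If $e_\Cyc=\lambda y+(1-\lambda)z$ with $y,z\in Q_k$ and $0<\lambda<1$, then $y$ and $z$ vanish outside $\Cyc$, and so $y=z=e_\Cyc$. Thus $e_\Cyc$ is extreme.

Conversely, let $x\in Q_k$ be extreme. By balance, every edge on which $x$ is positive can be followed by another such edge. Following such edges until a vertex repeats, we find a simple cycle $\Cyc$ on which $x$ is positive. For small $\lambda>0$, the vector $z=(x-\lambda e_\Cyc)/(1-\lambda)$ lies in $Q_k$, and $x=\lambda e_\Cyc+(1-\lambda)z$. Hence $x=e_\Cyc$. The last statement follows from Minkowski's theorem.
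\end{proof}

\subsection{Dimension of the polytope}

\begin{proposition}\label{prop:dimension}
The dimension of $Q_k$ is $k!-(k-1)!$.
\end{proposition}

\begin{proof}
Every vector in the image of $\partial$ has coordinate sum zero. By \eqref{eq:key}, the image contains $\partial c(\rho\oplus\rho')=\delta_\rho-\delta_{\rho'}$ for all $\rho,\rho'\in\Sym_{k-1}$. So $\partial$ has rank $(k-1)!-1$, and its kernel has dimension $k!-(k-1)!+1$.

The vector $u=(1/k!,\dots,1/k!)$ is balanced, because all in-degrees and out-degrees equal $k$. Therefore $A=\{x\in\ker\partial\mid\sum_\pi x_\pi=1\}$ is an affine space of dimension $k!-(k-1)!$. Since all coordinates of $u$ are positive, $Q_k=\{x\in A\mid x\geq0\}$ contains a neighborhood of $u$ in $A$.
\end{proof}

\section{The balance equations define the feasible region}\label{sec:feasible}

\subsection{Gluing two permutations}

\begin{lemma}\label{lem:glue}
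If $\sigma,\tau\in\Sym_{\geq k}$ and $\en(\sigma)=\be(\tau)$, then $c(\sigma)+c(\tau)=c(\omega)$ for some $\omega\in\Sym_{\geq k}$.
\end{lemma}

\begin{proof}
Send the first $k-1$ entries of $\tau$, in order, to the last $k-1$ entries of $\sigma$. By hypothesis this map is increasing. Extend it to a strictly increasing map $f:\{1,\dots,|\tau|\}\to\R$ whose remaining values are not integers. Let $\omega$ be the pattern of the sequence of distinct numbers
\[
\sigma(1),\dots,\sigma(|\sigma|),\ f(\tau(k)),\dots,f(\tau(|\tau|)).
\]
Its first $|\sigma|$ entries have pattern $\sigma$, and its last $|\tau|$ entries have pattern $\tau$. These two blocks share $k-1$ entries, so each window lies in exactly one of them.
\end{proof}

\begin{example}
Let $k=3$, $\sigma=1432$ and $\tau=2134$. The sequence $1,4,3,2,3.5,4.5$ gives $\omega=153246$. Its windows have the patterns $132,321$ from $\sigma$, followed by $213,123$ from $\tau$.
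\end{example}

\subsection{Realizing a balanced vector}

\begin{proposition}\label{prop:realize}
For every $x\in Q_k$ and every integer $m\geq1$, there is a permutation $\sigma$ with
\[
c(\sigma)\geq mx\qquad\text{and}\qquad m\leq|\sigma|\leq m+k\cdot k!.
\]
\end{proposition}

\begin{proof}
Define $b\in\R^{\Sym_k}$ by $b_\pi=\lceil mx_\pi\rceil$. Since $c(\pi)=\delta_\pi$ for $\pi\in\Sym_k$, we can write
\[
b=c(\sigma_1)+\dots+c(\sigma_r)\qquad\text{with }\sigma_1,\dots,\sigma_r\in\Sym_{\geq k}.
\]
Choose such an expression with $r$ minimal.

Fix $\rho\in\Sym_{k-1}$, and let $t$ be the number of indices $j$ with $\be(\sigma_j)=\rho$. We claim that $t\leq k$, and we may assume $t\geq2$. Then no index $i$ has $\en(\sigma_i)=\rho$. Otherwise one of the $t$ indices $j$ would differ from $i$, and gluing $\sigma_i$ to $\sigma_j$ by Lemma~\ref{lem:glue} would decrease $r$. Hence \eqref{eq:key} and $\partial x=0$ give
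\[
t=(\partial b)_\rho=\bigl(\partial(b-mx)\bigr)_\rho\leq\sum_{\be(\pi)=\rho}(b_\pi-mx_\pi)\leq k,
\]
because all coordinates of $b-mx$ lie in $[0,1)$. This proves the claim, and summing over $\rho$ gives $r\leq k!$.

Now take $\sigma=\sigma_1\oplus\dots\oplus\sigma_r$. Then $c(\sigma)\geq b\geq mx$, and $|\sigma|=\sum_\pi b_\pi+(k-1)r$ lies between $m$ and $m+k!+(k-1)k!$.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x\in P_k$ be the limit of $c(\sigma^m)/|\sigma^m|$, where $|\sigma^m|\to\infty$. Its coordinates are non-negative and add up to $1$. Dividing \eqref{eq:key} for $\sigma^m$ by $|\sigma^m|$ and passing to the limit gives $\partial x=0$. So $x\in Q_k$.

Conversely, let $x\in Q_k$, and for each $m$ let $\sigma^m$ be given by Proposition~\ref{prop:realize}. The vector $c(\sigma^m)-mx$ is non-negative, and its coordinates add up to at most $|\sigma^m|-m\leq k\cdot k!$. Thus $c(\sigma^m)/m\to x$ and $|\sigma^m|/m\to1$, so $x\in P_k$.

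Therefore $P_k=Q_k$. The remaining statements follow from Propositions~\ref{prop:vertices} and~\ref{prop:dimension}, since $e_\Cyc$ determines $\Cyc$ as its support.
\end{proof}

\begin{remark}
The construction also gives a uniform rate in every large size. Let $x\in P_k$, $K=k\cdot k!$ and $n>K$. Apply Proposition~\ref{prop:realize} with $m=n-K$, and append new maximal entries until the permutation $\sigma$ has size $n$. Both $c(\sigma)-mx$ and $nx-mx$ are non-negative with coordinate sum at most $K$. Hence $\|c(\sigma)/n-x\|_1\leq 2K/n$.
\end{remark}

\end{document}
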